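\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Rep}{\mathop{\rm Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{EXACT ODDERON INTERCEPT AND ORDERING OF THE POMERON INTERCEPTS
FOR AN ARBITRARY NUMBER OF REGGEONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hamiltonian of an odd number $n$ of reggeized gluons in multicolour QCD
is written as the anticommutator of two operators which split and merge
reggeons. It follows that no state, of any conformal weight, has intercept
above one. We prove that this bound is saturated in the odderon channel for
every odd $n\ge3$. For even $n$ we prove that the leading intercepts form a
nonincreasing convex sequence which starts at the BFKL value and tends to
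one at least as fast as $1/n$. The Baxter equation is not needed.
\end{abstract}

In the generalized leading logarithmic approximation the high energy
behaviour of QCD amplitudes is governed by compound states of $n$ reggeized
gluons \cite{BFKL,BKP}. For many colours their hamiltonian is that of an
integrable chain of noncompact spins \cite{LFK}. Wosiek and Janik \cite{WJ}
solved its Baxter equation for arbitrary conformal weight $h$. They recovered
the BFKL intercept at $n=2$ and described the $n=3$ energy as a function of
$h$ and of the charge $q_3$. That function has poles, near which the odderon
intercept would be arbitrarily large, so the answer depended on the
spectrum of $q_3$. Quantization of $q_3$ later gave a state with intercept
slightly below one \cite{JW}. Bartels, Lipatov and Vacca found another family,
with $q_3=0$, which reaches one \cite{BLV}, and Vacca extended their
construction to higher $n$ \cite{Vac}.

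The most complete picture is due to Derkachov, Korchemsky, Kota\'nski and
Manashov \cite{KKM,DKKM}, who solved the quantization conditions numerically
for $n\le8$. They concluded that the leading intercept equals one for odd
$n$, and that for even $n$ it falls to one like $1/n$. A vanishing energy per
site at large $n$ was also obtained by analytic continuation of Bethe
energies \cite{GJS}, and an early argument for intercept one at $n=3$ was
given in Ref.~\cite{AB}. However, the spectrum consists of infinitely many
branches and a numerical search cannot exclude a higher state. Indeed, de Vega
and Lipatov reported a four reggeon solution lying above the BFKL pomeron
\cite{dVL}. To our knowledge the only upper bound proved for all $n$ comes
from minimizing each pair interaction separately (see e.g.\
Ref.~\cite{BLV2}). It grows linearly with $n$.

In this paper we work directly with the hamiltonian, so that all conformal
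weights and all values of the charges are treated at once. This allows us
a)~to determine the leading intercept exactly for every odd $n$,
b)~to prove that for even $n$ it exceeds one by at most $O(1/n)$, and
c)~to prove that no state of the chain, of any length, lies above the BFKL
pomeron.

The leading intercept of $n$ reggeons is
\begin{equation}
\alpha_n=1-\frac{\alpha_sN_c}{4\pi}E_n ,\label{int}
\end{equation}
where $E_n$ is the bottom of the spectrum of $H_n=\sum_{j=1}^nH_{j,j+1}$,
$n+1\equiv1$, on Bose symmetric states. We multiply the usual wave function
by $\prod|k_j|$, where $k_j$ are the transverse momenta. The scalar product
is then that of $L^2$, with the measure $d^2k/\pi$ for each independent
planar variable, and the pair hamiltonian \cite{Lip} reads
\begin{equation}
H_{12}=\ln k_1^2+\ln k_2^2+U\ln\frac{z_{12}^2}{4}\,\bar U
+\bar U\ln\frac{z_{12}^2}{4}\,U+4\gamma_E .\label{ham}
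\end{equation}
Here $k^2=|k|^2$, $z_j=-i\nabla_{k_j}$, $z_{12}=z_1-z_2$, and
$U=u_1\bar u_2$ with the complex phases $u_j=k_j/|k_j|$. In this
normalization $E_2=-16\ln2$ \cite{BFKL}. The hamiltonian commutes with the
shift $T\phi(k_1,\dots,k_n)=\phi(k_2,\dots,k_n,k_1)$ and with the mirror
permutation $M$, which reverses the order of the momenta. Bose symmetry
requires $T=1$, and the charge parity is $(-1)^nM$ \cite{KKM}. For $n=2,3$
this description holds also at finite $N_c$.

Let $\cD$ be the set of smooth functions whose support is compact and avoids
all the planes $k_j=0$. We show at the end that $H_n$ is essentially
self-adjoint on $\cD$, both on $L^2(\mathbb R^{2n})$ and at any fixed total
momentum $q$. Thus no boundary conditions are left to choose. All $q\neq0$
are related by rotations and dilatations and give the same $E_n$.

Our results are
\begin{equation}
\alpha_n=1\qquad\mbox{for every odd }n\ge3,\label{odd}
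\end{equation}
where the value one is reached in the odderon channel $M=1$, and
\begin{equation}
1+\frac{\alpha_sN_c}{\pi}4\ln2=\alpha_2\ge\alpha_4\ge\alpha_6\ge\dots\ge1,
\qquad \alpha_n\le1+C\,\frac{\alpha_sN_c}{n},\label{even}
\end{equation}
with a numerical constant $C$ independent of $n$. Moreover
$2\alpha_n\le\alpha_{n-2}+\alpha_{n+2}$ for even $n\ge4$.

\medskip
We start by building the hamiltonian from a single vertex. Introduce a
regulator $\mu>0$, put $e(k)=(k^2+\mu^2)^{1/2}$, and define the splitting
and merging operators
\begin{equation}
s_j\phi(k_1,\dots,k_{n+1})=\frac{e(k_j+k_{j+1})}{e(k_j)e(k_{j+1})}\,
\phi(\dots,k_j+k_{j+1},\dots),\qquad m_j=s_j^\dagger .\label{split}
\end{equation}
The product $m_js_j$ is the multiplication by the trajectory integral
$t(k_j)$,
\[
t(k)=\int\frac{d^2l}{\pi}\frac{e(k)^2}{e(l)^2e(k-l)^2}
=2\ln\frac{k^2}{\mu^2}+o(1),\qquad \mu/|k|\to0 .
\]
At fixed $\mu$ both $s_j$ and $m_j$ preserve the class of functions with
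$(1+\sum|k_j|)^\epsilon\phi\in L^2$ for some $\epsilon>0$. All algebra below
is done in this class. Consider
\begin{equation}
H^\mu_{12}=\tfrac12(m_1s_1+m_2s_2)+s_1m_1-m_1s_2-m_2s_1 .\label{hmu}
\end{equation}
These are the trajectories, the contact term and the two exchange terms of
the BFKL kernel. With $k_1'=k_1+l$, $k_2'=k_2-l$ and $e_j=e(k_j)$, the last
three terms have the kernel $-\cN/e(l)^2$, where
\begin{align}
\cN&=\frac{e_1^2e_2'^2+e_2^2e_1'^2-e(k_1+k_2)^2e(l)^2}{e_1e_2e_1'e_2'}
\nonumber\\
&=\frac{2\Rep(k_1\bar k_2\bar k_1'k_2')
+\mu^2(k_1-k_2')\cdot(k_1'-k_2)+\mu^4}{e_1e_2e_1'e_2'} .\label{num}
\end{align}
Hence $|\cN|\le7$ and $\cN\to2\Rep(U\bar U')$ as $\mu\to0$. On compact sets
of nonzero momenta $\cN=2+O(|l|+\mu^2)$. For $\phi\in\cD$ we divide the
integral at a small $|l|=r$. Dominated convergence then gives, in $L^2$,
\[
H^\mu_{12}\phi\to\ln\frac{k_1^2k_2^2}{r^4}\,\phi-
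\int\frac{d^2l}{\pi l^2}\Big[2\Rep(U\bar U')\,\phi(k')
-2\theta(r-|l|)\,\phi(k)\Big].
\]
The right hand side does not depend on $r$. It equals $H_{12}\phi$, because
$-\ln r^2-\int_{|l|>r}e^{il\cdot z}d^2l/(\pi l^2)$ tends to
$\ln(z^2/4)+2\gamma_E$ as $r\to0$. Therefore
\begin{equation}
H_n^\mu\phi\to H_n\phi,\qquad\phi\in\cD .\label{lim}
\end{equation}

Only two algebraic properties of the vertex will be used. The first is the
covariance $Ts_j=s_{j+1}T$, $Tm_j=m_{j+1}T$, valid whenever both sides are
defined. The second is that operations on different reggeons commute,
$m_1s_{r+1}=s_rm_1$ for $r\ge2$. For an $n$ reggeon state with $T\phi=\pm\phi$
put
\[
A_r=\Rep\la s_1\phi,s_{1+r}\phi\ra,\qquad
B_r=\Rep\la m_1\phi,m_{1+r}\phi\ra .
\]
Then
\begin{equation}
A_r=B_{r-1}\quad(2\le r\le n-1),\qquad
\cE\equiv\frac1n\la\phi,H^\mu_n\phi\ra=A_0-2A_1+B_0 .\label{AB}
\end{equation}

Let $\lambda=(-1)^{n-1}T$ on $n$ reggeon states and let
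$\Pi=\frac1n\sum_{r=0}^{n-1}\lambda^r$ be the projector on $\lambda=1$. On
$n$ reggeon states with $\lambda=1$ we define the mutually adjoint operators
\begin{equation}
S=\sqrt{n(n+1)}\;\Pi s_1,\qquad S^\dagger=\sqrt{n(n-1)}\;\Pi m_1 .
\label{S}
\end{equation}
This is the pattern of the length changing supersymmetry known in compact
spin chains \cite{YF}. By covariance
$\lambda^rs_1\phi=(-1)^rs_{1+r}\phi$ for $r\le n-1$, and likewise
$\lambda^rm_1\phi=(-1)^rm_{1+r}\phi$ for $r\le n-2$. On $n+1$ reggeons
$\lambda^n=\lambda^{-1}$, so the remaining term $r=n$ of the projector gives
the complex conjugate of the term $r=1$. Consequently
\[
\|S\phi\|^2=n\Big[A_0-2A_1+\sum_{r=2}^{n-1}(-1)^rA_r\Big],\qquad
\|S^\dagger\phi\|^2=n\Big[B_0+\sum_{r=1}^{n-2}(-1)^rB_r\Big].
\]
The two sums cancel by Eq.~(\ref{AB}) and we arrive at
\begin{equation}
H^\mu_n=S^\dagger S+SS^\dagger\qquad\mbox{for }T=(-1)^{n-1}.\label{susy}
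\end{equation}
For odd $n$ this is precisely the Bose symmetric sector. With
Eq.~(\ref{lim}) we conclude that
\begin{equation}
E_n\ge0\qquad\mbox{for odd }n .\label{pos}
\end{equation}
At $n=2$ the identity applies instead to antisymmetric states, and it
accounts for the known sign of the BFKL energy at odd conformal spin.

\medskip
Next we show that the bound (\ref{pos}) is saturated. Fix an odd $n\ge3$ and
put $N=n-1$. In this part constants may depend on $n$. It is enough to work at
$q=0$. Indeed, shifting all momenta of a trial function from $\cD$ by a small
$q/n$ preserves its symmetry and changes its energy continuously.

At $q=0$ write $k_j=x_j-x_{j-1}$, so that the momenta are the sides of a
closed polygon, defined up to translations. Denote its perimeter by $\rho$ and
the length of its shortest side by $k_{\min}$. A state can be specified by
$F=\phi\prod e(k_j)$ or by $\Psi=\phi/\prod e(k_j)$. Norms always refer to
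$\phi$. The mixed product $\la F,\Psi\ra=\int\bar F\Psi$ does not contain
$\mu$. On $F$ the operator $s_j$ omits the vertex $x_j$, and Eq.~(\ref{S})
becomes
\begin{equation}
SF=c\,\delta F,\qquad
\delta F(x_1,\dots,x_n)=\sum_{j=1}^n(-1)^{j-1}F(\dots,\hat x_j,\dots),
\qquad c=\sqrt{N/n}.\label{delta}
\end{equation}
The same formula holds for every length, and in particular $S^2=0$. The
action of $S^\dagger$ on $\Psi$ is also independent of $\mu$. We shall
construct, at $\mu=0$, a normalizable $K$ of the type $F$ with $T=M=1$, and
smooth compactly supported $\Gamma_R$ of the type $\Psi$ with $T=1$, such that
\begin{equation}
\delta K=0,\qquad \lim_{R\to\infty}\la K,\Gamma_R\ra\ne0,\qquad
\lim_{R\to\infty}\|S^\dagger\Gamma_R\|=0 .\label{pair}
\end{equation}

Let us first see that this excludes a gap. Suppose that $H_n\ge\Delta>0$ in
the sector $T=M=1$. Take $\phi\in\cD$ in this sector and $\mu>0$. Since $S^2=0$ and
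$SK=0$, the vector $S^\dagger S\phi$ is orthogonal to $SS^\dagger\phi$ and to
$K$. Hence $\|S^\dagger S\phi\|\le\|H^\mu_n\phi-K\|$ and
$\|S\phi\|^2\le\|\phi\|\,\|H_n^\mu\phi-K\|$. We insert this in
Eq.~(\ref{susy}) and let $\mu\to0$. For $\Gamma\in\cD$ with $T=1$ the result is
\[
|\la H_n\phi,\Gamma\ra|\le
\big(\|\phi\|\,\|H_n\phi-K\|\,\la\Gamma,H_n\Gamma\ra\big)^{1/2}
+\la\phi,H_n\phi\ra^{1/2}\|S^\dagger\Gamma\| .
\]
The gap and essential self-adjointness allow us to choose a sequence of
$\phi$ with $H_n\phi\to K$. Along it $\|\phi\|$ stays bounded and
$\la\phi,H_n\phi\ra\le\|H_n\phi\|^2/\Delta$, so that
\begin{equation}
|\la K,\Gamma\ra|\le\Delta^{-1/2}\|K\|\,\|S^\dagger\Gamma\| .\label{gap}
\end{equation}
This extends to $\Gamma_R$. When shrinking neighbourhoods of the planes
$k_j=0$ are cut out, both $\Gamma_R$ and $S^\dagger\Gamma_R$ are approximated
boundedly, almost everywhere, on a fixed compact set, and thus in norm.
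Eq.~(\ref{gap}) then contradicts Eq.~(\ref{pair}).

The construction of $K$ and $\Gamma_R$ is modelled on the periodicity of cyclic
cohomology \cite{Con}, but it is elementary. Let $\xi_j$ be the first
Cartesian component of $x_j$ and define on $N$-gons
\begin{equation}
D=\Big(\min_{j\ {\rm odd}}\xi_j-\max_{j\ {\rm even}}\xi_j\Big)_+
-\Big(\min_{j\ {\rm even}}\xi_j-\max_{j\ {\rm odd}}\xi_j\Big)_+ .\label{D}
\end{equation}
This function is Lipschitz, $|D|\le k_{\min}$, and $TD=MD=-D$; note that $M$
acts as $x_j\to-x_{N-j}$. To see that $\delta D=0$, write $D$ as an integral
over $y\in\mathbb R$ of a function of the binary word with letters
$\theta(\xi_j-y)$. That function equals $1$ on $1010\dots$, $-1$ on
$0101\dots$, and zero otherwise. A cyclic word of odd length becomes
alternating after one omission only if it has exactly one pair of equal
neighbours and one of these two is omitted. The two omissions cancel in
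Eq.~(\ref{delta}).

Choose a smooth $\zeta(\rho)$ equal to one for $\rho\le1$ and to zero for
$\rho\ge2$, and set
\begin{equation}
K=\delta(\zeta D).\label{K}
\end{equation}
Then $\delta K=0$. Also $MK=K$, because $Ms_1=s_NM$ implies $MS=-SM$ for
even $N$. Omitting a vertex does not increase the perimeter, hence $K=0$
for $\rho\le1$. Further, $|K|\le C\min(k_{\min},1)$. Indeed, the two terms
which omit an end of the shortest side cancel up to $O(k_{\min})$ by the
Lipschitz property, and all other terms retain that side. In the part of the
support where $k_n$ is the longest side we have $|k_n|\ge1/n$ and therefore
\[
\frac{K^2}{k_n^2}\le C\prod_{j=1}^{N}\min\big(|k_j|,|k_j|^{-1}\big)^{2/N}.
\]
This is integrable with $\prod_{j\le N}d^2k_j/k_j^2$, so $\|K\|$ is finite
at $\mu=0$.

To build $\Gamma_R$ we associate with test functions $g_j$ on the plane the state
\[
[g_1g_2\dots g_p]=\Pi\int\frac{d^2y}{\pi}\prod_{j=1}^pg_j(x_j+y)
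\]
of the type $\Psi$. These symbols obey three rules. Moving the first letter to
the end gives the sign $(-1)^{p-1}$. The sum of the $p$ terms with one letter
differentiated along a fixed direction vanishes. Finally, by
Eq.~(\ref{delta}),
\[
S^\dagger[g_1\dots g_n]=c\sum_j(-1)^{j-1}\Big(\int g_j\Big)
[\dots\hat g_j\dots].
\]
Take a nonnegative test function $g_0$ with unit integral and put
$g(x)=e^{-2\tau}g_0(e^{-\tau}x)$. Both $g'=\partial g/\partial\xi$ and
$\dot g=\partial g/\partial\tau$ have zero integral. With powers denoting
repeated letters, define
\begin{equation}
\beta_\tau=[g'g^{N-1}],\qquad
\gamma_\tau=2\sum_{\substack{i+j=N-2\\ i,j\ {\rm even}}}
[g'g^i\dot g\,g^{j+1}].\label{bg}
\end{equation}
The first two rules give
$[\dot g'g^{N-1}]=-\sum[\dot g\,g^jg'g^i]=\sum(-1)^j[g'g^i\dot g\,g^j]$, with
sums over $i+j=N-2$. It follows that
\begin{equation}
\partial_\tau\beta_\tau=\sum_{i+j=N-2}\big(1+(-1)^j\big)[g'g^i\dot g\,g^j]
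=c^{-1}S^\dagger\gamma_\tau .\label{hom}
\end{equation}
In the last step the omissions from the even block $g^i$ cancel, and those
from the odd block $g^{j+1}$ leave a single term.

Let $f_R(\tau)$ be equal to one for $|\tau|\le R$, fall linearly to zero at
$|\tau|=2R$, and vanish beyond. For $\Gamma_R=\int f_R\gamma_\tau d\tau$ we find
\begin{equation}
S^\dagger\Gamma_R=\frac cR\Big(\int_R^{2R}-\int_{-2R}^{-R}\Big)
\beta_\tau\,d\tau .\label{SG}
\end{equation}
Now $\beta_\tau(k)=e^{-(2N-1)\tau}\beta_0(e^{-\tau}k)$. After multiplication by
$\prod|k_j|$ this is a unitary dilatation of a bounded function with compact
support. Thus $|\la\beta_\tau,\beta_{\tau'}\ra|\le Ce^{-|\tau-\tau'|}$ and
$\|S^\dagger\Gamma_R\|^2=O(1/R)$. The same scaling shows that
$\la\zeta D,\beta_\tau\ra\to0$ for $\tau\to+\infty$. For large negative $\tau$
we have $\zeta=1$ on the support of $\beta_\tau$, and integration by parts gives
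\[
\la\zeta D,\beta_\tau\ra=-\int\frac{\partial D}{\partial\xi_1}
\prod_{j=1}^Ng(x_j)\frac{d^2x_j}{\pi}=-\frac4N\binom{N}{N/2}^{-1}.
\]
The value follows because $\partial D/\partial\xi_1$ equals zero or one
according to the ordering of the $\xi_j$, and all orderings have equal
weight. By Eqs.~(\ref{K}) and (\ref{SG}), $\la K,\Gamma_R\ra$ has a nonzero
limit. This establishes Eq.~(\ref{pair}) and completes the proof of
Eq.~(\ref{odd}).

\medskip
We now turn to even $n\ge4$. Bose symmetric states have $\lambda=-1$, so the
alternating signs in $S$ do not close around the ring. The remedy is to spread
the mismatch evenly over all links. Applied to $s_j$ itself this would spoil
the cancellation of infrared divergences, so we first make that cancellation
local. Write $s_j=s_j^L+s_j^R$, where the vertex (\ref{split}) is multiplied by
$k_{j+1}^2/(k_j^2+k_{j+1}^2)$ in $s^L_j$ and by $k_j^2/(k_j^2+k_{j+1}^2)$ in
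$s^R_j$. The label tells which of the two daughters may be soft. The soft
emissions cancel in
\begin{equation}
\sigma_j=s_j^R-s_{j+1}^L .\label{sig}
\end{equation}

Take a normalized $\phi\in\cD$ with $T\phi=\phi$. For $X,Y\in\{L,R\}$ put
$A_r^{XY}=\Rep\la s_1^X\phi,s^Y_{1+r}\phi\ra$, and define $B_r^{XY}$ in the
same way with the adjoint operators. As before $A_r^{XY}=B^{XY}_{r-1}$ for
$2\le r\le n-1$. The functions
\[
a_r=\Rep\la\sigma_1\phi,T^r\sigma_1\phi\ra,\qquad
b_r=\Rep\la\sigma^\dagger_1\phi,T^r\sigma^\dagger_1\phi\ra
\]
are even and positive definite on $\mathbb Z_{n+1}$ and $\mathbb Z_{n-1}$
respectively. By covariance
\[
a_r=A_r^{RR}+A_r^{LL}-A_{r+1}^{RL}-A_{r-1}^{LR},\qquad0\le r\le n-2,
\]
where $A^{LR}_{-1}=A_1^{RL}$. The same formula expresses $b_r$,
$0\le r\le n-3$, through $B^{XY}$. It follows that $a_r=b_{r-1}$ for
$3\le r\le n-2$, while
\begin{equation}
\Xi\equiv a_2-b_1=B_0^{LR}-A_1^{LR},\qquad \cE=a_0-2a_1+b_0+2\Xi .
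\label{loc}
\end{equation}

Put $\kappa=\pi/(n+1)$ and introduce the weights
\[
w_r=(-1)^r\cos\kappa r\quad(0\le r\le n),\qquad
w'_r=-w_{r+1}\quad(0\le r\le n-2).
\]
The first is the real part of a character of $\mathbb Z_{n+1}$. The second is
even on $\mathbb Z_{n-1}$ and satisfies there
$w'_{r+1}+w'_{r-1}+2w'_r\cos\kappa=2\delta_{r0}\sin^2\kappa$. Its Fourier
transform is therefore $\sin^2\kappa/(\cos\vartheta+\cos\kappa)$, with
$\vartheta\in2\pi\mathbb Z/(n-1)$. This is positive, since for odd $n-1$ we have
$\cos\vartheta\ge-\cos(\pi/(n-1))>-\cos\kappa$. Thus both weights are positive
definite and $\sum w_ra_r+\sum w'_rb_r\ge0$. All distant terms cancel in this
sum and we are left with
\[
a_0-(2a_1-b_0)\cos\kappa+2\,\Xi\cos2\kappa\ge0 .
\]
By Eq.~(\ref{loc}) this is equivalent to
\begin{equation}
\cE\ge-(1-\cos\kappa)(a_0-\cE)+2(\cos\kappa-\cos2\kappa)\,\Xi .\label{twist}
\end{equation}

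Both $a_0-\cE$ and $\Xi$ are expectation values of two reggeon operators, and it
remains to bound them independently of $\phi$. We have
\[
a_0-\cE=(2A_1-B_0-2A_1^{RL})-2A_0^{LR},\qquad A_0^{LR}\ge0 .
\]
Write the outgoing pair of momenta as $(p+l,p')$ and the incoming pair as
$(p,l+p')$. As $\mu\to0$, the bracket and $\Xi$ tend respectively to the real
parts of the expectation values of the kernels
\begin{equation}
J_1=\frac{2\Rep(U\bar U')-2\chi(l,p)\chi(l,p')}{l^2},\qquad
J_2=\frac{G}{|p|\,|p'|},\label{J}
\end{equation}
where
\[
G=\chi(p',l+p)\chi(p,l+p')-\chi(p,l)\chi(p',l),\qquad
\chi(s,k)=\frac{|k|\,|k+s|}{k^2+s^2}.
\]
The limit may be taken under the integral. All four external momenta lie in the
support of $\phi$, where the first kernel is $O(1/|l|)$ and the second is
bounded, uniformly in $\mu$. Let $d$ be the smallest of $|p|,|p'|,|p+l|,|p'+l|$.
We claim that, with an absolute constant,
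\begin{equation}
|J_1|+|J_2|\le\frac{C}{|l|\,(|l|+d)} .\label{tame}
\end{equation}
The function $\chi$ is homogeneous of degree zero and Lipschitz on the unit
sphere. It is smooth near $s=0$, where it equals one. Hence
\[
0\le\chi\le\min\Big(2,\frac{|k+s|}{|k|}\Big),\qquad
|\chi-1|\le C\frac{|s|}{|k|},\qquad
|\nabla_k\chi|\le\frac{C|s|}{k^2+s^2}.
\]
Together with $|U-U'|\le4|l|/d$ this shows that the numerator of $J_1$ is
$O(\min(1,|l|/d))$, as required. For $J_2$ we may assume $|p'|\le|p|$, since
$G$ is symmetric, and we write
\[
G=\chi(p',l+p)\big[\chi(p,l+p')-\chi(p,l)\big]
+\chi(p,l)\big[\chi(p',l+p)-\chi(p',l)\big].
\]
There are three cases. If $|p|\le|l|/2$, the gradient bound gives
$|G|\le C|p||p'|/l^2$. If $|p'|\le|l|/2<|p|$, the first bracket is
$O(|p'|/|l|)$. The second is $O(|p'|/|l+p|+|p'|/|l|)$, and it is multiplied by
$\chi(p,l)\le\min(2,|l+p|/|l|)$. Thus $|G|\le C|p'|/|l|$. If $|p'|>|l|/2$, we
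use $|G|\le4$. In each case Eq.~(\ref{tame}) follows.

Let $x=p+l$ and $y=p$ be the outgoing and incoming momenta of the first reggeon,
and let $P$ be the momentum of the pair. The right hand side of
Eq.~(\ref{tame}) is at most $2C$ times the sum of the kernel
$|x-y|^{-1}(|x|+|y|)^{-1}$ and its translate by $P$. This kernel is bounded on
$L^2(\mathbb R^2)$ by the Schur test, because
\[
\int\frac{d^2y}{|x-y|\,(|x|+|y|)\,|y|}=\frac{\rm const}{|x|}.
\]
So $J_1$ and $J_2$ have norms bounded by absolute constants $C_1$ and $C_2$.
Letting $\mu\to0$ in Eq.~(\ref{twist}) we obtain
\begin{equation}
E_n\ge-\Big(\frac{C_1}2+3C_2\Big)\frac{\pi^2n}{(n+1)^2}
\qquad\mbox{for even }n\ge4,\label{low}
\end{equation}
which is the last inequality in Eq.~(\ref{even}).

\medskip
The ordering of the intercepts follows when Eqs.~(\ref{odd}) and (\ref{low})
are combined with reflection positivity. We adapt to our unbounded hamiltonian
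the chessboard argument of Ref.~\cite{FILS} and the comparison of rings of
different lengths known for compact spins \cite{Sch}. The total momentum is now
left free, so that the Hilbert space is a tensor product over sites.

Replace each $\ln y^2$ in Eq.~(\ref{ham}), where $y=|k_j|$ or $|z_{12}|/2$, by
the bounded function
\[
\ell_r(y)=\ln\frac{y^2+r^2}{1+r^2y^2}
=-\ln r^2-\int_{r^2}^{1/r^2}\frac{ds}{y^2+s},\qquad0<r<1 .
\]
Since $|\ell_r(y)|\le|\ln y^2|$, the resulting operators $H_n^{(r)}$ converge to
$H_n$ on $\cD$ as $r\to0$. They are also bounded below uniformly in $r$. To see
this we use the Kato inequality for conjugate planar vectors \cite{Her},
\begin{equation}
|k|\ge c_0/|z|,\qquad c_0>0 .\label{kato}
\end{equation}
The function $f(y)=\ln[(y+r)/(1+ry)]$ is operator monotone. It obeys
$f(1/y)=-f(y)$, $0\le yf'(y)\le1$ and $|\ell_r-2f|\le\ln2$. Hence
$\ell_r(|k_j|)+\ell_r(|z_{12}|/2)\ge-C$ for $j=1,2$, and conjugation with $U$
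does not affect the first term. Convergence on a core implies strong resolvent
convergence (Ref.~\cite{RS}, Theorem VIII.25). With the uniform lower bound
this gives $e^{-YH_n^{(r)}}\to e^{-YH_n}$ strongly for every $Y>0$.

The integral in $\ell_r$ is a positive superposition of Gaussians, and thus the
Fourier transform of a finite positive even measure. Up to a constant, the
coupling of two neighbours in $H_n^{(r)}$ is therefore
\begin{equation}
-\int d\nu\;V\otimes V^c,\qquad d\nu\ge0 .\label{refl}
\end{equation}
Here $V$ runs over the operators $u\,e^{il\cdot z}\bar u$ and
$\bar u\,e^{il\cdot z}u$, and the superscript $c$ denotes complex conjugation
in the coordinate representation. The coupling is symmetric in the two sites.

Cut the ring into two arcs of $a$ and $b$ sites, carrying states $\phi_1$ and
$\phi_2$. Let $\Theta$ reverse an arc and conjugate its coordinate wave function,
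and put $Z(\phi)=\la\phi,e^{-YH}\phi\ra$. We expand the regularized exponential
in the two couplings which join the arcs. By Eq.~(\ref{refl}) this norm
convergent series represents $Z(\phi_1\otimes\phi_2)$ as an integral of
$W(\phi_1)\overline{W(\Theta\phi_2)}$. Here $W$ is the expectation value, in one
arc, of a time ordered product of operators $V$ acting at its ends. The measure
is positive and does not depend on $a$ and $b$. The Schwarz inequality,
followed by $r\to0$, gives
\begin{equation}
Z(\phi_1\otimes\phi_2)^2\le
Z(\phi_1\otimes\Theta\phi_1)\,Z(\Theta\phi_2\otimes\phi_2).\label{rp}
\end{equation}
Let $E_n^*\le E_n$ be the bottom of the spectrum with no symmetry imposed.
Product states span the Hilbert space, so that large $Y$ in Eq.~(\ref{rp}) yields
\begin{equation}
2E^*_{a+b}\ge E^*_{2a}+E^*_{2b}.\label{conc}
\end{equation}

For even $n$ we have in fact $E_n^*=E_n$. Take a finite set of normalized one
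reggeon states which are real in the coordinate representation. At fixed $Y$,
maximize $Z$ over all $n$-fold products of these states. By Eq.~(\ref{rp}),
reflecting either half of a maximizer gives a maximizer again. Such a reflection
doubles a run of equal factors, or extends it to the whole ring. The maximum is
thus attained on a product of $n$ equal factors. That state has $T=1$, and so
the maximum is at most $e^{-YE_n}$. Real product states span the Hilbert space,
which proves the assertion. The same state has $M=1$, so for even $n$ the
leading intercept is reached in the pomeron channel.

With $a=m-1$, $b=m+1$, Eq.~(\ref{conc}) now says that $E_{2m}$ is concave in $m$.
By Eq.~(\ref{low}) it is bounded below, and hence it cannot decrease. With
$a=m$, $b=m+1$ and Eq.~(\ref{odd}) we get
\[
2E_{2m}\le E_{2m}+E_{2m+2}\le2E^*_{2m+1}\le2E_{2m+1}=0 .
\]
This completes the proof of Eq.~(\ref{even}). It also shows that
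$E_n^*\ge E_2$ for all $n\ge2$, whatever the symmetry of the state.

\medskip
It remains to prove the essential self-adjointness used above. Let ${\bf k}$
collect the independent momenta and ${\bf z}$ their conjugates, and put
\[
\|\phi\|_\epsilon^2=\|(1+{\bf k}^2)^{\epsilon/2}\phi\|^2
+\|(1+{\bf z}^2)^{\epsilon/2}\phi\|^2,\qquad0\le\epsilon\le\tfrac12 .
\]
The set $\cD$ is dense in each of these norms, since cutting the region
$|k_j|<r$ out of a test function costs $O(r)$ in $\|\cdot\|^2_{1/2}$. Let $y$ be
one of the planar vectors $k_j$ or $z_{j,j+1}$. Eq.~(\ref{kato}) implies
$\|\,|y|^{\pm\epsilon}\phi\|\le C\|\phi\|_\epsilon$. Moreover, every function
$\eta(y)$ with $|\eta|\le2$ and $|\nabla\eta|\le2/|y|$ is a uniformly bounded
multiplier in all these norms. For $\epsilon=1/2$ this follows from the
difference quotient form of the Sobolev norm, the estimate
$\int d^2y'\,|\eta(y)-\eta(y')|^2/|y-y'|^3\le C/|y|$, and Eq.~(\ref{kato}).
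For smaller $\epsilon$ it follows by interpolation. In particular $U$ and
$\bar U$ are bounded.

Now write $\ln y^2=\sum_{i\ge0}\eta_i(y)$, with
$\eta_i=2\,{\rm sgn}(\ln|y|)\min\{1,(|\ln|y||-i)_+\}$. We have
$\|\eta_i\phi\|_\epsilon\le C\|\phi\|_\epsilon$ and
$\|\eta_i\phi\|_0\le Ce^{-i\epsilon}\|\phi\|_\epsilon$. The H\"older inequality gives
$\|\eta_i\phi\|_{\epsilon'}\le Ce^{-i(\epsilon-\epsilon')}\|\phi\|_\epsilon$ for
$\epsilon'<\epsilon$. Summing over the integers $i$ we find
\begin{equation}
\|H_n\phi\|_{\epsilon'}\le\frac{C_n}{\epsilon-\epsilon'}\|\phi\|_\epsilon .
\label{scale}
\end{equation}
By density this estimate extends to the closure of $H_n$. Applying it $p$ times
with equal steps gives $\|H_n^p\phi\|\le(2C_np)^p\|\phi\|_{1/2}$. The closure
thus has a dense set of analytic vectors, and it is self-adjoint by Nelson's
theorem (Ref.~\cite{RS}, Theorem X.39).

\medskip
Let us compare these results with earlier work. The closest is Ref.~\cite{Vac}.
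Up to normalization, $S$ is the nilpotent map between eigenstates of adjacent
lengths constructed there, and for three reggeons in Ref.~\cite{BLV}. Vacca also
found that the norm of the image is proportional to the energy, provided the
eigenfunction vanishes fast enough at coinciding coordinates. He noted that a
state with intercept above one would have to violate this assumption.
Eq.~(\ref{susy}) needs no such assumption. The additional contribution is
$\|S^\dagger\phi\|^2$, and it has the favourable sign.

For $n=3$, Eq.~(\ref{odd}) answers the question left open in Ref.~\cite{WJ}
without any knowledge of the spectrum of $q_3$. The large intercepts near the
poles are not realized by Bose symmetric states at any conformal weight, and no
odderon lies above that of Ref.~\cite{BLV}. For higher odd $n$ the value one was
obtained in Ref.~\cite{DKKM} from the solutions with $q_n=0$. We have shown that
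it is the edge of the whole spectrum. For $n=2,4,6$ the published values
$-E_n/4=2.77259$, $0.67416$, $0.39458$ \cite{KKM} are positive, decreasing and
convex, in agreement with Eq.~(\ref{even}). On the other hand, $E_4^*\ge E_2$
implies that the four reggeon solution of Ref.~\cite{dVL} with intercept above
the BFKL value is not in the spectrum of $H_4$ for the scalar product used here.

Some questions are not settled by our argument. We have not computed the
constant in Eq.~(\ref{even}), nor proved the matching lower bound of order $1/n$
suggested by Ref.~\cite{DKKM}. For states of negative charge parity with even
$n$ we have only the upper bound (\ref{even}). All statements concern the leading
logarithmic hamiltonian with a fixed number of reggeons, and for $n\ge4$ a single
colour trace at large $N_c$. Beyond this accuracy nonplanar quark loops have been
argued to lower the odderon branch point \cite{PSY}. We note finally that the
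algebra leading to Eq.~(\ref{susy}) does not use the form of $e(k)$. It applies
to any positive function for which the integrals converge, and hence also when
the running coupling is introduced through the bootstrap relation \cite{Br}.

\end{document}
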